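\documentclass[reqno]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{commentary}[theorem]{Comment}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\W}{\mathscr{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
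\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{The simplicity of the Hodge bundle in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\M_g$ be the moduli stack of curves of genus $g \geq 2$ over a field $k$,
and let $\Omega_g$ be the Hodge bundle, whose fiber at a curve $C$ is
$H^0(C,\omega_C)$. Patel \cite{Pat26} showed that for $k=\C$ this bundle is
\emph{simple}, in the sense that its only sub-bundles are $0$ and $\Omega_g$,
and predicted the same over every field. We confirm the prediction except for
one genus in one characteristic.

\begin{theorem}\label{theorem:main}
Let $k$ be a field of characteristic $p \geq 0$, and suppose that
$(g,p) \neq (5,2)$. Then $\Omega_g$ is simple. If $p>0$, so is its pullback
under every power of Frobenius.
\end{theorem}

We have not been able to decide the case $(g,p)=(5,2)$.

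\subsection{Acknowledgments and use of AI}
This note was written by an AI model. The idea of testing a sub-bundle on curves
with automorphisms, and of comparing the results along connected families, is
taken from \cite{Pat26}, where the proof is credited to the agent
\emph{Aletheia} and the question to Dawei Chen. Patel also points out that his
proof should adapt to every $p \neq 2$. It does, and
Lemma~\ref{lemma:notwo} is his argument. Our contribution to
Theorem~\ref{theorem:main} is characteristic $2$.

We rely on Nielsen's classification of cyclic actions on surfaces
\cite{Nie37,Cat10}. For double covers of $\P^1$, the irreducibility statement in
Lemma~\ref{lemma:irreducible} can be found in the work of Pries and Zhu
\cite[Corollary 1.2]{PZ12}. Cyclic covers are also an established way to detect
torsion in the Chern classes of $\Omega_g$; see \cite{BZ26} and its references.

\subsection{Context and further directions}

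The proof in \cite{Pat26} counts eigenvalues of involutions, and gets its
relations from curves with an action of $(\Z/2\Z)^2$. In characteristic $2$
there is nothing to count: involutions act unipotently, and the hyperelliptic
involution acts trivially. The obvious substitute $(\Z/3\Z)^2$ acts only when
$g \equiv 1 \pmod 3$. Moreover, characteristic $2$ does create sub-bundles of
natural bundles on $\M_g$. For example, squaring embeds the Frobenius pullback
of $\Omega_g$ in the bundle of quadratic differentials.

We get our relations from the boundary. A sub-bundle need not extend across it,
but it still defines a virtual representation of a group acting tamely on a
stable curve, and such groups can have order exponential in $g$. This gives
strong congruences between the traces of automorphisms of order $3$ on
\emph{smooth} curves. They force either the sub-bundle or the quotient to have
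no invariants for a whole class of such automorphisms. Wild involutions carry
this property from $3$ to every odd prime, and a few explicit covers then show
that no non-zero bundle has it.

Patel also asks about the bundles $\Omega_g^{(n)}$ with fibers
$H^0(C,\omega_C^{\otimes n})$, and in particular whether all their line
sub-bundles come from Weierstrass divisors. In Section~\ref{section:pluri} a
dimension count shows that they do not.

\begin{proposition}\label{proposition:pluri}
Let $k=\C$. For every $g\geq 2$ the bundle $\Omega_g^{(12)}$ has a line
sub-bundle, and $\Omega_g^{(n)}$ is not simple for any $n \geq 12$. For
$g\geq 5$ this line sub-bundle is not given by a sum of Weierstrass divisors of
pluricanonical series.
\end{proposition}

We leave open the range $2 \leq n \leq 11$. One can also ask whether $\Omega_g$
stays simple on connected finite \'etale covers of $\M_g$. Over $\C$ it does not
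for $g \leq 4$, since an odd theta characteristic then has a unique section up
to scale, whose square spans a line sub-bundle. Our method needs automorphisms
and does not answer this question for larger $g$.

\subsection{Conventions}
Extending scalars, we take $k$ algebraically closed. Curves are smooth,
projective and connected unless we say otherwise. We identify the roots of unity
in $k$ with the complex roots of unity of order prime to $p$. The \emph{trace}
$\tr$ of an operator of finite order prime to $p$ is the sum in $\C$ of its
eigenvalues. Euler's function is denoted by $\varphi$.

\section{The proof}

Let $\E$ be $\Omega_g$ or one of its Frobenius pullbacks, and suppose that
\[0 \to \V \to \E \to \Q \to 0\]
is an exact sequence of non-zero vector bundles. For each curve $C$ of genus $g$
the fibers $V_C$, $E_C$, $Q_C$ form an exact sequence of $\Aut(C)$-modules. The
module $E_C$ is $H^0(C,\omega_C)$ up to a Frobenius twist, which affects neither
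ranks of linear maps nor dimensions of invariants. So if $\sigma\in\Aut(C)$ has
order prime to $p$ and $C/\sigma$ has genus $h$, then
\begin{equation}\label{eq:invariants}
\dim V_C^{\sigma} + \dim Q_C^{\sigma} = h.
\end{equation}

\subsection{Curves with cyclic symmetry}

Let $\sigma$ be an automorphism of $C$ of order $N$ prime to $p$. Then $C$ is a
cover $y^N=f$ of $C/\sigma$, with $\sigma^*y = e^{2\pi i/N}y$.

\begin{definition}
The \emph{type} of $\sigma$ is $(h;a_1,\dots,a_b)$, where $h$ is the genus of
$C/\sigma$ and the $a_i$ form the multiset of non-zero residues modulo $N$ of
the orders of $f$ at the points of $C/\sigma$. The type is \emph{symmetric} if
this multiset is stable under negation.
\end{definition}

We have $\sum a_i = 0$ and
\begin{equation}\label{eq:RH}
2g-2 = N(2h-2) + \sum_i \bigl(N-\gcd(a_i,N)\bigr).
\end{equation}
By Kummer theory, all data satisfying these two conditions occur, provided that
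$h \geq 1$ or that the $a_i$ generate $\Z/N\Z$. Replacing $\sigma$ by another
generator of $\langle\sigma\rangle$ multiplies the $a_i$ by a unit. When $N$ is
prime, the type is determined by $g$ and the \emph{multipliers} of $\sigma$,
that is, its eigenvalues on the cotangent lines at its fixed points. It is
symmetric exactly when the multiset of multipliers is stable under inversion.

\begin{lemma}\label{lemma:type}
Let $\W$ be a vector bundle on $\M_g$. The eigenvalues of $\sigma$ on $W_C$,
with their multiplicities, depend only on $N$ and the type of $\sigma$.
\end{lemma}

\begin{proof}
The multiplicities are ranks of eigenbundles on the stack of pairs $(C,\sigma)$
of the given type, so it suffices that this stack be connected. Over $\C$ this
follows from Nielsen's theorem \cite{Nie37}; see \cite[Theorem 2.4]{Cat10} and
its proof. Over $\Z[1/N,e^{2\pi i/N}]$, admissible covers give a smooth proper
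compactification in which the stack is fiberwise dense \cite{ACV03,BR11}. Hence
all its geometric fibers are connected \cite[Theorem 4.17]{DM69}.
\end{proof}

\begin{lemma}[after \cite{Pat26}]\label{lemma:notwo}
Theorem~\ref{theorem:main} holds for $p \neq 2$.
\end{lemma}

\begin{proof}
Put $n=\lfloor (g+1)/2\rfloor$. For $0\leq h\leq n$ let $u(h)=\dim V_C^\tau$,
where $\tau$ is any involution with quotient genus $h$. Given $h_1+h_2+h_3=g$
with $0\leq h_i\leq n$, take general polynomials $f_i$ of degree $g+1-2h_i$. The
$(\Z/2\Z)^2$-cover $y^2=f_1f_3$, $z^2=f_2f_3$ of $\P^1$ has genus $g$, and its
involutions have quotient genera $h_i$ \cite[Lemma 2.4]{Pat26}. It has no
invariant differentials, so $u(h_1)+u(h_2)+u(h_3)=\rk\V$. Comparing the triples
$(h,n,g-n-h)$ and $(h+1,n-1,g-n-h)$ shows that $u(h+1)-u(h)$ is the same for all
$0\leq h<n$. As $u(0)=0$, we get $\rk \V = u(1)g$, a contradiction.
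\end{proof}

For the rest of this section, $p=2$.

\subsection{Stable curves with Fermat components}

Let $\ell$ be an odd prime and $\zeta$ a primitive $\ell$th root of unity. Let
$C_0$ be a possibly disconnected curve with an automorphism $\alpha_0$ of order
$\ell$ that has finitely many fixed points. On the Fermat curve
$x^\ell+y^\ell+w^\ell=0$, the map $(x:y:w)\mapsto(\zeta x:\zeta^{-1}y:w)$
cyclically permutes the $\ell$ points with $w=0$. Take $s$ copies of the Fermat
curve, and glue these points equivariantly to $s$ distinct free orbits of
$\alpha_0$. Assume that the resulting nodal curve $X$ is stable of genus $g$, so
that
\[g = 1-\chi(\O_{C_0}) + s\ell(\ell-1)/2.\]

The group $G=\Z/\ell\Z\times\mu_\ell^s$ acts on $X$: the element
$(j,z_1,\dots,z_s)$ acts by $\alpha_0^j$ on $C_0$, and by
$(\zeta^jx:\zeta^{-j}y:z_iw)$ on the $i$th Fermat curve. For
$z\in\mu_\ell^s$, the element $\alpha_z=(1,z)$ has order $\ell$ and fixes no
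node. On the $i$th Fermat curve it has $\ell$ fixed points with multiplier
$\zeta^{\mp2}$ if $z_i=\zeta^{\pm1}$, and no fixed points otherwise.

\begin{lemma}\label{lemma:polynomial}
For each $z$ there is a smooth curve $C_z$ of genus $g$ with an automorphism
$\sigma_z$ of order $\ell$ having the same multipliers as $\alpha_z$. For every
vector bundle $\W$ on $\M_g$ there is a symmetric polynomial
$P\in\Z[\zeta][z_1,\dots,z_s]$ such that
\[\tr(\sigma_z\mid W_{C_z}) = P(z) \qquad\text{for all } z\in\mu_\ell^s.\]
\end{lemma}

\begin{proof}
The universal deformation ring $R$ of $X$ is a power series ring over $k$, and
$G$ acts on $R$ and on the universal curve over $\Spec R$. The smoothing
parameters of the nodes are part of a regular system of parameters
\cite[\S1]{DM69}. Let $\delta$ be their product.

The pullback of $\W$ to $\Spec R[1/\delta]$ is a $G$-equivariant finitely
generated projective module. Choose a $G$-stable finitely generated
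$R$-submodule $L$ that generates it. Since $R$ is regular and $|G|$ is
invertible, $L$ has a finite equivariant free resolution
\begin{equation}\label{eq:resolution}
0\to R\otimes U_n\to\dots\to R\otimes U_0\to L\to 0,
\end{equation}
where the $U_i$ are representations of $G$ over $k$.

Fix $z$. As $\alpha_z$ permutes the nodes freely, we can choose smoothing
parameters that it permutes, and complete them to coordinates on which it acts
linearly. On the fixed locus of $\alpha_z$ in $\Spec R$, the parameters in each
orbit become equal, but they do not vanish identically. So over a geometric
generic point $\Spec K$ of this locus the curve is smooth, and $\alpha_z$ induces
an automorphism of it. The fixed points of $\alpha_z$ in the family over this
locus are finite and \'etale over the base, so the multipliers are those on $X$.
This type therefore occurs over $k$ as well, and by Lemma~\ref{lemma:type} we
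may compute its trace over $K$.

After inverting $\delta$, all the terms of \eqref{eq:resolution} are projective,
so the sequence stays exact on tensoring with $K$. As $\alpha_z$ acts trivially
on $K$,
\[\tr(\sigma_z\mid W_{C_z}) = \sum_i(-1)^i\tr(\alpha_z\mid U_i).\]
The $U_i$ do not depend on $z$, and a character of $G$ has the form
$\zeta^{e_0}z_1^{e_1}\cdots z_s^{e_s}$ on $\alpha_z$, with $0\leq e_i<\ell$.
This gives a polynomial $P$ over $\Z[\zeta]$ of degree less than $\ell$ in each
variable. Such a polynomial is determined by its values on $\mu_\ell^s$.
Permuting the $z_i$ preserves the type of $\sigma_z$, so $P$ is symmetric.
\end{proof}

Now take $\ell=3$. A symmetric type with $2n$ fixed points satisfies
$g+2=3h+2n$, so it is determined by $h$. The values of $h$ that occur are
$\epsilon,\epsilon+2,\dots,s$, where $\epsilon\in\{0,1\}$ is the parity of $g$
and $s$ is defined by
\[g+2-3s\in\{0,2,4\}.\]
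For a vector bundle $\W$, write $d_{\W}(h)$ for the dimension of the invariants
in a fiber for this type. The eigenvalues $\zeta$ and $\zeta^2$ have equal
multiplicity by Lemma~\ref{lemma:type}, so
\begin{equation}\label{eq:parity}
d_{\W}(h)\equiv\rk\W \pmod 2.
\end{equation}

\begin{lemma}\label{lemma:three}
One of the bundles $\W\in\{\V,\Q\}$ has $d_{\W}(h)=0$ for all $h$. Its rank $r$
is even and at most $(2g+2)/3$.
\end{lemma}

\begin{proof}
By \eqref{eq:invariants}, $d_{\V}(h)+d_{\Q}(h)=h$. If $g$ is odd, choose $\W$
with $d_{\W}(1)=0$. If $g$ is even, then $d_{\V}(0)=d_{\Q}(0)=0$, so all values
of $d_{\V}$ and $d_{\Q}$ are even. If in addition $s\geq2$, choose $\W$ with
$d_{\W}(2)=0$; if $s=0$, choose either bundle. Write $d=d_{\W}$. In all cases
$d(h)=0$ for $h\leq2$. By \eqref{eq:parity}, $r$ and all the $d(h)$ are even.

Suppose $s\geq3$. According as $g+2-3s$ is $0$, $2$ or $4$, let $(C_0,\alpha_0)$
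be three disjoint lines permuted cyclically, a line with a rotation, or a genus
$2$ curve with an automorphism of type $(0;1,1,2,2)$. Attaching $s$ Fermat cubics
gives a stable curve of genus $g$. Let $P$ be the polynomial of
Lemma~\ref{lemma:polynomial}. The quotient genus of $\sigma_z$ is the number of
$z_i$ equal to $1$, and $\sigma_z$ has symmetric type when $\zeta$ and $\zeta^2$
occur equally often among the $z_i$. Also
\begin{equation}\label{eq:trace}
P(z)+\overline{P(z)} = 3\dim W_{C_z}^{\sigma_z}-r.
\end{equation}

\textbf{The case $h=3$.} Here $s$ is odd. Fill $z_4,\dots,z_s$ with pairs
$(\zeta,\zeta^2)$, and sum over the nine triples with $z_1z_2z_3=1$. These form
a group, so the sum of any monomial, and hence of $P$, lies in $9\Z[\zeta]$. The
triple $(1,1,1)$ gives the symmetric type with quotient genus $3$. The six
permutations of $(1,\zeta,\zeta^2)$ give the symmetric type with quotient genus
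$1$. The other two triples give quotient genus $0$, and so no invariants. By
\eqref{eq:trace}, $3d(3)-9r$ is divisible by $9$. Thus $d(3)$ is even, divisible
by $3$, and at most $3$, so it is zero.

\textbf{The case $h=\epsilon+2t$ with $t\geq2$.} Assume by induction that $d$
vanishes below $h$. Set $\epsilon$ of the variables $z_{2t+1},\dots,z_s$ equal
to $1$, and fill the rest of them with pairs $(\zeta,\zeta^2)$. By symmetry, $P$
becomes a polynomial over $\Z[\zeta]$ in the sums $z_{2i-1}+z_{2i}$ and the
products $z_{2i-1}z_{2i}$, for $1\leq i\leq t$. Let each of these $t$ pairs be
either $(1,1)$ or $(\zeta,\zeta^2)$. Its product is $1$ in both cases, and its
sum is $2$ or $-1$. Since $2\equiv-1\pmod 3$, the alternating sum of $P$ over
the $2^t$ choices lies in $3^t\Z[\zeta]$.

If $j$ of the pairs are $(1,1)$, the type is symmetric and the value of $P$ is
$(3d(\epsilon+2j)-r)/2$. The alternating sum is therefore
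\[\sum_{j=0}^t(-1)^{t-j}\binom tj\frac{3d(\epsilon+2j)-r}{2}=\frac32\,d(h).\]
So $2\cdot3^{t-1}$ divides $d(h)$. But $d(h)\leq2t+1<2\cdot3^{t-1}$, and hence
$d(h)=0$.

Finally, $d(s)=0$ gives $r\leq g-s\leq(2g+2)/3$.
\end{proof}

From now on $\W$ is the bundle given by Lemma~\ref{lemma:three}, and $r>0$ is
its rank.

\subsection{Curves with wild involutions}

To compare different odd primes we pass through dihedral groups. This requires
an analogue, for involutions in characteristic $2$, of the connectedness used in
Lemma~\ref{lemma:type}.

\begin{lemma}\label{lemma:irreducible}
Let $q\geq0$ and $m=g+1-2q\geq1$. The pairs $(C,\tau)$, with $C$ of genus $g$
and $\tau$ an involution of quotient genus $q$, are the members of a single
family over an irreducible variety.
\end{lemma}

\begin{proof}
Write $\wp(z)=z^2+z$. Consider triples $(D,B,A)$, where $D$ is a curve of genus
$q$, $B$ is an effective divisor of degree $m$, and $A$ is a reduced divisor of
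degree $2q+1$ disjoint from $B$. Since the moduli of genus $q$ curves is
irreducible \cite{DM69}, all such triples occur in a family over a smooth
irreducible variety $S$. For each triple there is an additive map
\[\Psi\colon U=H^0(\O(A)/\O)\oplus H^0(\O(2B+2A))\longrightarrow
U'=H^0(\O(2A)/\O),\qquad (z,f)\mapsto\wp(z)+f.\]
The spaces $U$ and $U'$ form vector bundles on $S$. The differential of $\Psi$
is $(z,f)\mapsto z+f$, which is surjective because $H^1(\O(2B+A))=0$. So the
kernels of the maps $\Psi$ form a smooth group scheme $T\to S$.

A point of $T$ defines a double cover $\wp(y)=f$ of $D$, and these covers form a
flat family with involution. Away from $A$ the equation is $Y^2+bY=b^2f$, where
$b$ is a local equation of $B$ and $Y=by$. Near $A$ it is $\wp(Y)=f+\wp(z)$,
where $Y=y+z$. The smooth members have genus $g$ and form an open subset of $T$.

Every $(C,\tau)$ occurs. Indeed, write $C\to D=C/\tau$ as $\wp(y)=f_0$. At each
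$x\in D$ choose a rational function $z_x$, zero for almost all $x$, such that
$f_0+\wp(z_x)$ is regular at $x$ or has a pole of odd order $2m_x-1$. Put
$m_x=0$ in the first case. By Riemann--Hurwitz, $B=\sum m_xx$ has degree $m$.
Choose $A$. As $H^1(\O(B+A))=0$, there is a rational function $v$ with
$v+z_x\in\O(B+A)_x$ for all $x$. Let $f=f_0+\wp(v)$, and let $z$ consist of the
polar parts of $v+z_x$ for $x\in A$. Then $(z,f)\in T$. The associated cover is
\'etale outside $B$. At $x\in B$, translating $Y$ by $b(v+z_x)$ turns the right
side of its equation into a uniformizer. So the cover is smooth, and it is $C$.

It remains to prove that $T$ is irreducible. Every component of $T$ has open
image in $S$, so it suffices to show that $\ker\Psi$ is connected for a dense
set of triples. Suppose it is disconnected. It then has an open subgroup $K$ of
index $2$, and $U/K\to U'$ is an \'etale isogeny of degree $2$ with connected
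source. Any such isogeny to a vector group is the pullback of
$\wp\colon\mathbb G_a\to\mathbb G_a$ along a non-zero linear form $\mu$
\cite[\S8.3]{Ser60}. Hence $\mu\circ\Psi=\nu^2+\nu$ for a polynomial $\nu$ on $U$
with $\nu(0)=0$. As $\Psi$ has degree $2$, $\nu$ is linear, and comparing
homogeneous parts gives
\[\mu(z^2)=\mu(z+f)^2 \qquad\text{for all } (z,f)\in U.\]

Taking $z=0$ shows that $\mu$ kills the image of $H^0(\O(2B+2A))$, so it is a
linear form on $H^1(\O(2B))$. By Serre duality,
$\mu=\sum_{x\in A}\Res_x(\,\cdot\,\eta)$ for a non-zero
$\eta\in H^0(\omega_D(-2B))$. Expand $\eta=(c_0+c_1t+\cdots)\,dt$ at $x\in A$,
and take $f=0$ and $z=1/t$ supported at $x$. We get $c_1=c_0^2$, which says that
$\eta$ and its image under the Cartier operator agree at $x$. Since
$\deg A>2q-2$, they are equal. But the Cartier operator fixes only finitely many
regular forms on $D$. As $m\geq1$, for general $B$ no non-zero one vanishes on
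$B$. For these triples $\ker\Psi$ is connected.
\end{proof}

\begin{lemma}\label{lemma:allprimes}
If $\sigma\in\Aut(C)$ has odd prime order and symmetric type, then
$W_C^\sigma=0$.
\end{lemma}

\begin{proof}
Let the order be $\ell$ and the type be $(h;\pm a_1,\dots,\pm a_n)$. We first
realize this type inside a dihedral action. Let $D$ be the genus $h$ curve
$v^2+v=x^{2h+1}$, with the involution $\iota\colon v\mapsto v+1$. Choose points
$x_i$ such that the $x_i$ and $\iota x_i$ are all distinct. For a divisor $Z$ of
degree zero we have $Z-\iota Z\sim2Z$. Since $\Pic^0(D)$ is divisible, we can
find $Z$ and $f$ with
\[\operatorname{div}f=\sum_i a_i(x_i-\iota x_i)+\ell(Z-\iota Z).\]
If $n=0$, then $h\geq2$, and we take the class of $Z$ to have order $\ell$, so
that $f$ is not an $\ell$th power. Scale $f$ so that $f\cdot\iota^*f=1$. By
Lemma~\ref{lemma:type} we may assume that $C$ is the cover $y^\ell=f$. Then
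$\iota$ lifts to an involution $\tau\colon y\mapsto1/y$, and
$\tau\sigma\tau=\sigma^{-1}$.

At the fixed point of $\iota$ we have $f=1$. So $C\to D$ is \'etale over this
point, and $\tau$ fixes exactly one point above it. Thus the differents of
$C\to C/\tau$ and $D\to\P^1$ both have degree $2h+2$, and $C/\tau$ has genus
$q=(g-h)/2$.

Let $H$ be $V_C$ or $Q_C$. The involution $\iota$ acts on $H^0(D,\omega_D)$ by
$-1=1$, so $\tau$ is trivial on $H^\sigma$. It exchanges the other eigenspaces
of $\sigma$ in pairs. Therefore
\begin{equation}\label{eq:rank}
\rk(\tau-1\mid H)=\tfrac12(\dim H-\dim H^\sigma).
\end{equation}
By \eqref{eq:invariants}, the ranks for $V_C$ and $Q_C$ add up to $q$.

For an arbitrary pair $(C',\tau')$ of quotient genus $q$, the operator
$\tau'-1=\tau'+1$ on differentials is the trace to $C'/\tau'$ followed by
pullback. Hence
\[\rk(\tau'-1\mid V_{C'})+\rk(\tau'-1\mid Q_{C'})
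\leq\rk(\tau'-1\mid E_{C'})\leq q.\]
The two ranks on the left are lower semicontinuous on the irreducible family of
Lemma~\ref{lemma:irreducible}, which applies with $m=h+1$. At $(C,\tau)$ their
sum is as large as possible, so each takes its generic value there. By
\eqref{eq:rank}, $\dim W_C^\sigma$ depends only on $h$, and not on $\ell$ or the
$a_i$.

Finally, $g-1=\ell(h-1)+n(\ell-1)$ gives $h\equiv g\pmod2$ and $3h\leq g+2$. So
$h$ also occurs for a symmetric type of order $3$, and Lemma~\ref{lemma:three}
finishes the proof.
\end{proof}

\subsection{Curves with more symmetry}

We now draw three numerical consequences from Lemma~\ref{lemma:allprimes}.

\begin{lemma}\label{lemma:onemodthree}
We have $g\not\equiv1\pmod3$.
\end{lemma}

\begin{proof}
Otherwise $g=6n-8$ with $n\geq2$, or $g=6n+1$ with $n\geq1$. In the first case
take two cyclic triple covers of $\P^1$, of symmetric type, with disjoint branch
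loci of sizes $2$ and $2n-2$. In the second take two such covers of an elliptic
curve, with $0$ and $2n$ branch points. Their fiber product $C$ is connected of
genus $g$, and $(\Z/3\Z)^2$ acts on it. A subgroup of order $3$ either acts
freely or is the inertia group over the branch points of one of the covers. In
both cases its type is symmetric, so it has no invariants in $W_C$. Every
character of $(\Z/3\Z)^2$ is trivial on such a subgroup. Hence $W_C=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lemma:totient}
Suppose that an automorphism $\sigma$ of odd order $N>1$ of a genus $g$ curve
has a type that is stable under all units of $\Z/N\Z$. Then $\varphi(N)$ divides
$r$.
\end{lemma}

\begin{proof}
For each prime $\ell\mid N$, the automorphism $\sigma^{N/\ell}$ has the same
type as its inverse, because $\sigma$ does. By Lemma~\ref{lemma:allprimes}, all
eigenvalues of $\sigma$ on the fiber of $\W$ are primitive $N$th roots of unity.
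By Lemma~\ref{lemma:type}, these $\varphi(N)$ roots have equal multiplicities.
\end{proof}

\begin{lemma}\label{lemma:frobenius}
Let $\ell\equiv1\pmod3$ be prime, and suppose that
\[g=\ell(h-1)+1+\tfrac32n(\ell-1)\]
for some integers $h,n\geq0$. Then $r\leq h$, and $n$ is odd.
\end{lemma}

\begin{proof}
Choose a curve $D$ of genus $h$ with an automorphism $\beta$ of order $3$ and
symmetric type. One exists with quotient genus $0$ or $1$, according to the
parity of $h$. Let $B$ be a union of $n$ free orbits of $\beta$. Let $H$ be the
group of rational functions on $D$ whose orders outside $B$ are divisible by
$\ell$, modulo $\ell$th powers. There is an exact sequence
\[0\to\Pic(D)[\ell]\to H\to
\Bigl\{(a_x)\in\F_\ell^B : \sum a_x=0\Bigr\}\to0\]
of $\F_\ell$-vector spaces, on which $\beta$ acts diagonalizably.

We claim that $H$ contains an eigenvector $f$ whose eigenvalue $u\in\F_\ell^*$
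has order $3$. If $n>0$, lift an eigenvector with entries $\pm(1,u,u^2)$ on each
orbit, using alternating signs. If $n=0$, then $h\geq2$, and $\beta$ acts
non-trivially on $\Pic(D)[\ell]$, because $D/\beta$ has genus less than $h$.

The cover $C\colon y^\ell=f$ has genus $g$ by \eqref{eq:RH}. Let $\sigma$
generate its Galois group. As $f$ is an eigenvector, $\beta$ lifts to $C$, and
we obtain an action of the non-abelian group $\Z/\ell\Z\rtimes\Z/3\Z$. Let
$\tilde\beta$ be a lift of order $3$. On the fiber over a fixed point of
$\beta$, it acts as an affine map of $\F_\ell$ with non-trivial linear part. So
it fixes exactly one point of that fiber, with the same multiplier as $\beta$.
Thus $\tilde\beta$ has symmetric type, and has no invariants in $W_C$.

Now $\tilde\beta$ permutes the eigenspaces of $\sigma$ for eigenvalues other than
$1$ in orbits of length three. If one of them were non-zero in $W_C$, it would
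produce a $\tilde\beta$-invariant vector. So $\sigma$ is trivial on $W_C$, and
$r\leq h$ by \eqref{eq:invariants}. If $n$ were even, $\sigma$ would have
symmetric type, contrary to Lemma~\ref{lemma:allprimes}.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By the above we have $p=2$, $g\neq5$ and $g\not\equiv1\pmod3$. The rank $r$ is
even, and
\begin{equation}\label{eq:bound}
0<r<g,\qquad r\leq(2g+2)/3.
\end{equation}
In particular $g\neq2$. Write $g-1=2^tM$ with $M$ odd, so that $3\nmid M$. If
$t=0$, apply Lemma~\ref{lemma:totient} to a free action of order $M$ with
quotient genus $2$. If $t>0$, apply it with $N=3M$ to the type with quotient
genus $1$ and with $2^{t-1}$ copies of each of $M$ and $-M$. We find that $r$ is
divisible by
\[\Delta(g)=\begin{cases}\varphi(M)&\text{if $g$ is even,}\\
2\varphi(M)&\text{if $g$ is odd.}\end{cases}\]
Below, a triple $(\ell,h,n)$ refers to Lemma~\ref{lemma:frobenius}. For $\ell=7$
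its hypothesis reads $g+6=7h+9n$.

\textbf{If $g\geq96$.} Every integer that is at least $102$ is a non-negative
combination of $7$ and $18$. So there is a triple $(7,h,n)$ with $n$ even, a
contradiction.

\textbf{If $42\leq g\leq95$.} Every integer that is at least $48$ can be written
as $7h+9n$ with $0\leq h\leq8$ and $n\geq0$. So $\Delta(g)\leq r\leq8$. An odd
$M>15$ has $\varphi(M)>8$, so $g$ is odd. Then $\varphi(M)\leq4$, so
$M\in\{1,5\}$ and $g\in\{65,81\}$. For $g=65$ the triple $(7,5,4)$ has $n$ even.
For $g=81$ the triple $(7,6,5)$ gives $r\leq6$, whereas $\Delta(81)=8$.

\textbf{If $g\leq41$.} In the following genera, $\Delta(g)$ exceeds
$(2g+2)/3$, contradicting \eqref{eq:bound}:
\[\begin{array}{c|cccccccccccccc}
g&12&14&15&18&20&23&24&26&27&30&32&35&38&39\\ \hline
\Delta(g)&10&12&12&16&18&20&22&20&24&28&30&32&36&36
\end{array}\]
In the following genera, there is a triple with $h=0$ or with $n$ even:
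\[\begin{array}{c|cccccccc}
g&3&6&8&9&21&29&33&36\\ \hline
\ell&7&13&7&19&7&7&7&7\\
h&0&0&2&0&0&5&3&6\\
n&1&1&0&1&3&0&2&0
\end{array}\]
Only $g=41$, $17$ and $11$ remain.

\textbf{If $g=41$.} Lemma~\ref{lemma:totient} with $N=25$ and type
$(1;5,10,15,20)$ gives $20\mid r$. As $\Delta(41)=8$, we get $40\mid r$. But
$r\leq28$.

\textbf{If $g=17$.} Lemma~\ref{lemma:totient} with $N=5$ and type
$(1;1,1,2,2,3,3,4,4)$ gives $4\mid r$. But the triple $(7,2,1)$ gives $r\leq2$.

\textbf{If $g=11$.} Here $\Delta(11)=8$, so $r=8$. Let $\W'$ be the other member
of $\{\V,\Q\}$, which has rank $3$. Apply Lemma~\ref{lemma:polynomial} to $\W'$,
with one Fermat quintic attached to an elliptic curve on which $\alpha_0$ is a
translation of order $5$. For $z\in\{1,\zeta^2,\zeta^3\}$ the automorphism
$\sigma_z$ acts freely, with quotient genus $3$. Its type is symmetric, so by
Lemma~\ref{lemma:allprimes} and \eqref{eq:invariants} it is trivial on the fiber
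of $\W'$. Hence $P(z)-3$ is divisible by $(z-1)(z-\zeta^2)(z-\zeta^3)$ in
$\Z[\zeta][z]$. With $\pi=\zeta-1$, this gives $P(\zeta)\equiv3\pmod{\pi^3}$.

Let $\zeta^{e_1},\zeta^{e_2},\zeta^{e_3}$ be the eigenvalues of $\sigma_\zeta$
on the fiber of $\W'$. Expanding $\zeta^e=(1+\pi)^e$, we get
\[\pi\sum_i e_i+\pi^2\sum_i\binom{e_i}{2}\equiv0\pmod{\pi^3}.\]
Since $(5)=(\pi^4)$, both $\sum e_i$ and $\sum e_i^2$ vanish modulo $5$.
Eliminating $e_3$ gives $e_1^2+e_1e_2+e_2^2\equiv0\pmod5$. As $-3$ is not a
square modulo $5$, all the $e_i$ vanish. So $\sigma_\zeta$ has a
three-dimensional space of invariants in the fiber of $\W'$. But it has five
fixed points, so its quotient genus is $1$. This contradicts
\eqref{eq:invariants} and completes the proof.
\end{proof}

\begin{commentary}
For $(g,p)=(5,2)$ the argument shows that $\W$ would have rank $2$ or $4$, and
stops there: $\Delta(5)=2$, and no triple satisfies the hypothesis of
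Lemma~\ref{lemma:frobenius}.
\end{commentary}

\section{Pluricanonical bundles}\label{section:pluri}

\begin{proof}[Proof of Proposition~\ref{proposition:pluri}]
Let $\rho\colon\M_g\to M_g$ be the map to the coarse moduli space. The functor
$\rho_*$ is exact and $M_g$ is quasi-projective. So there are a line bundle $L$
on $M_g$ and a finite-dimensional space $\Sigma$ of sections of
$\Omega_g^{(12)}\otimes\rho^*L$ whose values at each $C$ fill out the
$\Aut(C)$-invariants of the fiber.

Suppose that $C/\Aut(C)$ has genus $h$, with $b$ branch points of orders
$e_1,\dots,e_b$. Only finitely many such signatures occur, and the curves with a
given one depend on at most $3h-3+b$ parameters. By Riemann--Roch on the
quotient,
\[\dim H^0(C,\omega_C^{\otimes12})^{\Aut(C)}-(3h-3+b)
\geq20(h-1)+\sum_ic(e_i),\]
where $c(e)=\lfloor12(1-1/e)\rfloor-1$. The function $c$ is non-decreasing, and
its values at $e=2,3,4,5,7$ are $5,7,8,8,9$.

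We claim that the right side is positive. Since $g\geq2$, we have
$2h-2+\sum(1-1/e_i)>0$. The claim is then clear if $h\geq1$ or $b\geq5$. If
$h=0$ and $b=4$, some $e_i$ exceeds $2$, so $\sum c(e_i)\geq22$. If $h=0$ and
$b=3$, the ordered triple is termwise at least $(2,3,7)$, $(2,4,5)$ or
$(3,3,4)$, so $\sum c(e_i)\geq21$.

Thus vanishing at $C$ imposes more conditions on $\Sigma$ than there are
parameters for curves with the signature of $C$. A general member of $\Sigma$
therefore vanishes nowhere, and embeds $\rho^*L^{-1}$ as a sub-bundle of
$\Omega_g^{(12)}$. For $n>12$, multiplication by this section embeds
$\rho^*L^{-1}\otimes\Omega_g^{(n-12)}$ as a proper sub-bundle of
$\Omega_g^{(n)}$.

Finally, the Weierstrass divisor of $|\omega_C^{\otimes j}|$ is cut out by a
Wronskian, which is a section of $\omega_C^{\otimes n}$ with $n=jd+\binom d2$ and
$d=h^0(\omega_C^{\otimes j})\geq g$. For $g\geq5$ we have $n\geq15$, so no sum
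of these divisors lies in $|\omega_C^{\otimes12}|$.
\end{proof}

\begin{thebibliography}{ACV03}

\bibitem[ACV03]{ACV03}
D.~Abramovich, A.~Corti, and A.~Vistoli,
\emph{Twisted bundles and admissible covers},
Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[BR11]{BR11}
J.~Bertin and M.~Romagny,
\emph{Champs de Hurwitz},
M\'em. Soc. Math. Fr. \textbf{125--126} (2011).

\bibitem[BZ26]{BZ26}
E.~Bishop and M.~R. Zeng,
\emph{The order of the top Hodge class on $\mathscr A_g$ and $\mathscr M_g$},
arXiv:2612.39762 (2026).

\bibitem[Cat10]{Cat10}
F.~Catanese,
\emph{Irreducibility of the space of cyclic covers of algebraic curves of fixed
numerical type and the irreducible components of
$\mathrm{Sing}(\overline{\mathfrak M_g})$},
arXiv:1011.0316 (2010).

\bibitem[DM69]{DM69}
P.~Deligne and D.~Mumford,
\emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

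\bibitem[Nie37]{Nie37}
J.~Nielsen,
\emph{Die Struktur periodischer Transformationen von Fl\"achen},
Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{15} (1937), no.~1.

\bibitem[Pat26]{Pat26}
A.~Patel,
\emph{The simplicity of the Hodge bundle},
arXiv:2603.19052 (2026).

\bibitem[PZ12]{PZ12}
R.~Pries and H.~J. Zhu,
\emph{The $p$-rank stratification of Artin--Schreier curves},
Ann. Inst. Fourier \textbf{62} (2012), 707--726.

\bibitem[Ser60]{Ser60}
J.-P. Serre,
\emph{Groupes proalg\'ebriques},
Publ. Math. IH\'ES \textbf{7} (1960), 5--67.

\end{thebibliography}

\end{document}
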